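\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{lemAone}{Lemma A.1}
\newtheorem*{lemAtwo}{Lemma A.2}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\NN{\mathcal N}
\def\MM{\mathcal M}
\def\DD{\mathcal D}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\dd{\,\mathrm d}
\def\norm#1{\left\|#1\right\|}
\def\ska#1#2{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\Lim}{Lim}
\begin{document}
\title[Surface states in dislocation problems]{A universal lower bound for the density of surface states in dislocation problems}
\author{Claude}
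\date{Autonomous unpublished manuscript}

\begin{abstract}
Two media are joined along a hyperplane in $\R^d$, and one of them is shifted by $t$ in the normal direction. For a Lipschitz periodic potential in the plane, Hempel and Kohlmann showed that every interval in a spectral gap carries a positive surface density of states for some $t$. We treat arbitrary measurable potentials with values in $[0,\infty]$, in any dimension $d\ge2$. The surface density of states, averaged over $t$, is at least $\NN\dd E/(2E^{3/2})$, where $\NN$ is the number of states per unit volume of the moving medium below the gap. A corresponding bound holds at each energy for a single $t$. The estimate involves no norm of the potential, and it is optimal up to a factor of at most $\pi$. For bounded periodic potentials in the plane we also prove that all dislocation operators have purely absolutely continuous spectrum.
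\end{abstract}
\maketitle

\section{Introduction}

A perfect crystal has no electronic states with energy in a spectral gap. Where two grains meet, however, the gap may be populated by states that live near the interface. The simplest model of this effect is the dislocation problem. Write $z=(x,y)\in\R\times\R^{d-1}$, $d\ge2$. Given two potentials $V_\pm$, put
\begin{equation}\label{W}
W_t(x,y):=\begin{cases}V_+(x,y),&x\ge0,\\ V_-(x+t,y),&x<0,\end{cases}
\qquad D_t:=-\Delta+W_t,\qquad t\ge0 .
\end{equation}
Suppose that $(a,b)$ contains no spectrum of either operator $-\Delta+V_\pm$. One asks how many states per unit area the interface creates in $(a,b)$, and of what kind they are.

Hempel and Kohlmann [HK1] studied the case where $d=2$ and $V_+=V_-$ is Lipschitz and $\Z^2$-periodic, with a gap above the bottom of the spectrum. Their main result [HK1, Cor.~4.5] is that each open subinterval of the gap has positive surface density of states for some $t\in(0,1)$. With Stautz and Voigt [HKSV] they extended this to bounded potentials which need only be periodic in $y$. These results give no estimate of the density. The spectral flow behind them has been computed for periodic media on the line and in channels; see [Ko, D, G1]. For covariant families on a half-space, Kellendonk [Ke] identified the integrated density of states in a gap with the pressure on the boundary per unit energy. Such identities yield a lower bound for the number of surface states once the speed of the eigenvalues is under control; see [GGV] for tight-binding models. The obvious bounds for the speed depend on norms of the potential.

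Our main result (Theorem \ref{main}) can be summarized as follows. Let $V_\pm\colon\R^d\to[0,\infty]$ be measurable. Let $\NN$ be the density of the states of $-\Delta+V_-$ below the gap, and let $\rho_t$ be the surface density of states of $D_t$. Then
\begin{equation}\label{intro}
\limsup_{T\to\infty}\frac1T\int_0^T\rho_t([E,E'))\dd t\ \ge\ \NN\Big(\frac1{\sqrt E}-\frac1{\sqrt{E'}}\Big),\qquad a<E<E'<b .
\end{equation}
Moreover, for each $E$ there is a single $t$ at which this bound, with any $\kappa<\NN$ in place of $\NN$, holds for all $E'$ at once. No periodicity, ergodicity, regularity or upper bound is required of $V_\pm$. In particular, hard obstacles and half-space problems ($V_+\equiv\infty$) are included. The right side of \eqref{intro} cannot be multiplied by a constant larger than $\pi$. We have not determined the best constant, which thus lies in $[1,\pi]$.

As in [HK1], we count eigenvalues in a box that grows with $t$. The new ingredient is a universal speed limit: every eigenvalue $\lambda$ obeys $\frac{\mathrm d}{\mathrm dt}\lambda^{-1/2}\le1$ in the limit of a long box, whatever the potential. It comes from the maximum principle.

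Our second result (Theorem \ref{ac}) concerns the nature of the surface states. For a bounded $\Z^2$-periodic potential, translated by any vector in one half-plane, the spectrum is purely absolutely continuous. Thus no band of surface states is flat. For line defects with \emph{the same} periodic potential on both sides, Hoang and Radosz [HR] excluded eigenvalues and Filonov [F] proved absolute continuity. A dislocation is not of this type, since $W_t-V_+$ does not decay as $x\to-\infty$.

The sections are arranged as follows. Section 2 proves the speed limit in a box. Section 3 passes to $\R^d$, proves the main theorem and applies it to periodic media and to rotated grains. Section 4 deals with absolute continuity. Section 5 uses muffin tin potentials to test the sharpness of the results, and the Appendix contains two lemmas on traces.

Except in Section 4, a \emph{potential} is a measurable function $U\colon\R^d\to[0,\infty]$. We write $H(U)$ for the self-adjoint operator of the form $\int|\nabla u|^2+U|u|^2$, defined on those $u\in\mathcal H^1(\R^d)$ for which it is finite. It acts in the $L_2$-closure of this domain, and operators $f(H(U))$ are extended by zero to $L_2(\R^d)$. Thus $D_t=H(W_t)$, and setting $U=\infty$ outside a box imposes Dirichlet boundary conditions.

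\section{Dislocation in a box}

In this section $0<a<b<\infty$ are arbitrary numbers. Let $Q\subset\R^{d-1}$ be an open cube, let $\ell\ge1$, and put
$$B_t:=(-\ell-t,\ell)\times Q,\qquad U_t:=W_t\ \text{ in }B_t,\qquad U_t:=\infty\ \text{ elsewhere}.$$
Fix $\chi_1\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $[-\frac14,\frac14]$, and let $\chi(x):=\chi_1(x/\ell)$. We call $f\in C^\infty[0,\infty)$ a \emph{step} if $f=1$ on $[0,a']$ and $f=0$ on $[b',\infty)$ for some $a<a'<b'<b$.

\begin{thm}\label{box}
Let $0\le s<t$. Let $\phi\in C^\infty(\R)$ be non-decreasing and such that $f_r(\lambda):=\phi(\lambda^{-1/2}-r)$ is a step for all $r\in[s,t]$. Put $g_r:=-\partial_rf_r\ge0$. Then
\begin{equation}\label{boxineq}
\tr f_t(H(U_t))-\tr f_s(H(U_s))\le-\int_s^t\tr\big[(1-\chi^2-C/\ell)\,g_r(H(U_r))\big]\dd r,
\end{equation}
where $C$ depends only on $a$, $b$ and $\chi_1$.
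\end{thm}

The idea is that an eigenvalue descends no faster than the pressure which its eigenfunction exerts on the interface, and that this pressure has a universal bound. If $V_\pm$ are bounded, an eigenfunction $u$ of $H(U_t)$ with eigenvalue $\lambda$ lies in $\mathcal H^2(B_t)\cap\mathcal H^1_0(B_t)$. Hence $x\mapsto u(x,\cdot)$ is $C^1$ with values in $L_2(Q)$ and absolutely continuous with values in $\mathcal H_0^1(Q)$. We define
$$G(u):=\int_Q\big(|\partial_xu|^2-|\nabla_yu|^2+\lambda|u|^2\big)(0,y)\dd y .$$
The first lemma is a formula of Hadamard type.

\begin{lem}\label{had}
Let $V_\pm$ be non-negative polynomials. Locally in $t$, the eigenvalues of $H(U_t)$ form analytic branches $\lambda_i(t)$, with orthonormal eigenfunctions $u_i$ such that $\dot\lambda_i\ge-G(u_i)$.
\end{lem}

\begin{proof}
Substitute $x=\gamma x'$ for $x<0$, where $\gamma:=(\ell+t)/\ell$. The energy form and the squared $L_2$-norm become forms $q_t$ and $m_t$ on the fixed space $\mathcal H^1_0(B_0)$. Their parts in $\{x'>0\}$ do not depend on $t$, and their parts in $\{x'<0\}$ are
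$$\int\gamma^{-1}|\partial_{x'}u|^2+\gamma|\nabla_yu|^2+\gamma V_-(\gamma x'+t,y)|u|^2\qquad\text{and}\qquad\int\gamma|u|^2 .$$
Both are analytic in $t$. Analytic perturbation theory [K, Ch.~VII] gives analytic eigenvalues and $m_t$-orthonormal eigenfunctions, with $\dot\lambda=\dot q_t[u]-\lambda\dot m_t[u]$.

In the original variables, let $\zeta(x):=1+x/(\ell+t)$ and
$$\Pi(x):=\int_Q\big(|\partial_xu|^2-|\nabla_yu|^2+(\lambda-W_t)|u|^2\big)(x,y)\dd y,\qquad -\ell-t<x<0 .$$
The eigenvalue equation gives $\Pi'=-\int_Q(\partial_xW_t)|u|^2\dd y$. Therefore
$$\dot\lambda=\int_{-\ell-t}^0\Big(-\zeta'\Pi+\zeta\int_Q(\partial_xW_t)|u|^2\dd y\Big)\dd x=-\Pi(0-).$$
Finally, $\Pi(0-)\le G(u)$ because $V_-\ge0$.
\end{proof}

The next lemma is the heart of the matter.

\begin{lem}\label{press}
Let $V_\pm\ge0$ be bounded on $B_t$ in the sense that $W_t\in L_\infty(B_t)$, and let $u$ be an eigenfunction of $H(U_t)$ with eigenvalue $\lambda\in[a,b]$. Then
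$$G(u)\le2\lambda^{3/2}\norm{\chi u}^2+C\ell^{-1}\norm u^2,$$
where $C$ depends only on $a$, $b$ and $\chi_1$.
\end{lem}

\begin{proof}
(1) Both sides are additive over real and imaginary parts, so let $u$ be real and $\norm u=1$. Then $\norm{\nabla u}^2\le\lambda$, and in $B_t$ we have
$$(-\Delta+W_t+\lambda)(\chi u)=F:=2\lambda\chi u-2\chi'\partial_xu-\chi''u,\qquad\norm F\le2\lambda\norm{\chi u}+C/\ell .$$
Extend $u$ and $F$ by zero. For $x>0$ put $\tilde F(x,y):=\max\{|F(x,y)|,|F(-x,y)|\}$, so that $\|\tilde F\|_{L_2(x>0)}\le\norm F$. In $L_2(\R^{d-1})$ define
$$\alpha:=|u(0,\cdot)|,\qquad\beta:=|\partial_xu(0,\cdot)|,\qquad\omega:=\sqrt\lambda,\qquad\Lambda:=(-\Delta_y+\lambda)^{1/2}.$$
Then $\alpha\in\mathcal H^1(\R^{d-1})=D(\Lambda)$ and
\begin{equation}\label{G}
G(u)=\norm\beta^2-\norm{\Lambda\alpha}^2+2\omega^2\norm\alpha^2 .
\end{equation}

(2) Let $h\ge0$ be the $\mathcal H^1$-solution of $(-\Delta+\lambda)h=\tilde F$ in $\{x>0\}$ with $h(0,\cdot)=\alpha$. Explicitly,
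$$h(x)=e^{-x\Lambda}\alpha+\int_0^\infty(2\Lambda)^{-1}\big(e^{-|x-x'|\Lambda}-e^{-(x+x')\Lambda}\big)\tilde F(x')\dd x' .$$
Its derivative at $x=0$ exists in $L_2(\R^{d-1})$ and equals $w-\Lambda\alpha$, where $w:=\int_0^\infty e^{-x\Lambda}\tilde F(x)\dd x$. The Fourier transform in $y$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{w}
\|\Lambda^{1/2}w\|^2\le\tfrac12\norm F^2 .
\end{equation}

Let $v$ be any of the four functions $\pm(\chi u)(\pm x,y)$ on $B':=(0,\ell)\times Q$. It solves $(-\Delta+\lambda)v=F'-W'v$ with $|F'|\le\tilde F$ and $W'\ge0$, and $(v-h)_+\in\mathcal H^1_0(B')$. Since $v>0$ wherever $v>h$,
$$\int_{B'}|\nabla(v-h)_+|^2+\lambda(v-h)_+^2=\int_{B'}(F'-\tilde F-W'v)(v-h)_+\le0 .$$
Hence $\max_\pm|u(\pm x,\cdot)|\le h(x)$ for small $x>0$. The left side equals $\alpha+x\beta+o(x)$ in $L_2$. We conclude that
\begin{equation}\label{key}
0\le\beta\le w-\Lambda\alpha\qquad\text{a.e.}
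\end{equation}

(3) By \eqref{key} and $\alpha\ge0$ we have $\norm\beta^2\le\norm{w-\Lambda\alpha}^2+2\omega\ska{w-\Lambda\alpha}\alpha$. Insert this into \eqref{G} and write $A:=\Lambda-\omega\ge0$. Completing the square, we obtain
\begin{align*}
G(u)&\le\norm w^2-2\ska w{A\alpha}-2\omega\ska\alpha{A\alpha}\\
&\le\norm w^2+\frac1{2\omega}\|A^{1/2}w\|^2\le\frac1\omega\|\Lambda^{1/2}w\|^2 .
\end{align*}
By \eqref{w}, $G(u)\le\norm F^2/(2\omega)$, and the bound for $\norm F$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
First let $V_\pm$ be non-negative polynomials. By the two lemmas,
\begin{equation}\label{speed}
\frac{\mathrm d}{\mathrm dr}\lambda_i^{-1/2}\le\norm{\chi u_i}^2+C/\ell\qquad\text{whenever }\lambda_i(r)\in[a,b].
\end{equation}
Since $g_r\ge0$ is supported in $(a,b)$,
$$\frac{\mathrm d}{\mathrm dr}\tr f_r(H(U_r))=\sum_ig_r(\lambda_i)\Big(\frac{\mathrm d}{\mathrm dr}\lambda_i^{-1/2}-1\Big)\le-\tr\big[(1-\chi^2-C/\ell)g_r(H(U_r))\big].$$
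Integration gives \eqref{boxineq}.

A bounded potential is, on a given compact set, a bounded a.e.\ limit of squares of real polynomials. A general potential $V$ is the increasing limit of $\min\{V,n\}$. In both limits all traces in \eqref{boxineq} converge for each $r$, by Lemma A.2. They are bounded in terms of the number of Dirichlet eigenvalues of $-\Delta$ in $B_t$ below $b$. As $C$ does not depend on the potentials, dominated convergence proves \eqref{boxineq} in general.
\end{proof}

\section{Dislocation in the whole space}

From now on $(a,b)$ contains no spectrum of $H(V_+)$ or $H(V_-)$. Let $n_f(U;z)$ be the diagonal of the kernel of $f(H(U))$, as defined in Lemma A.1. By that lemma it is bounded, and for $f\in C_c^\infty[0,\infty)$
\begin{equation}\label{loc}
|n_f(U;z)-n_f(U';z)|\le C_f\big(1+\dist(z,\{U\ne U'\})\big)^{-2}.
\end{equation}
If $g\in C_c^\infty(a,b)$, then $n_g(V_\pm)=0$, and so
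\begin{equation}\label{decay}
|n_g(W_t;x,y)|\le C_g(1+|x|)^{-2}\qquad\text{uniformly in }t .
\end{equation}

Let $Q_L:=(-L,L)^{d-1}$ for $L\in\N$. For general potentials, averages over $Q_L$ need not converge. We therefore let $\Lim$ denote the limit as $L\to\infty$ along a fixed, arbitrary free ultrafilter. It is the ordinary limit whenever that exists, for instance if $V_\pm$ are $\Z^{d-1}$-periodic in $y$. The \emph{surface density of states} is the measure $\rho_t$ on $(a,b)$ given by
$$\int g\dd\rho_t:=\Lim\frac1{|Q_L|}\int_{\R\times Q_L}n_g(W_t;z)\dd z,\qquad g\in C_c(a,b).$$
It is supported in $\sigma(D_t)$. By \eqref{decay} it is bounded on compact sets, uniformly in $t$. With $P$ denoting the indicator function of $[0,a]$, we also set
$$\nu(T):=\Lim\frac1{|Q_L|}\int_{(0,T)\times Q_L}n_P(V_-;z)\dd z,\qquad\NN:=\limsup_{T\to\infty}\frac{\nu(T)}T .$$
Thus $\NN$ is the number of states per unit volume below the gap in the material that is pushed through the interface. For $J=[E,E')$ with $a<E<E'<b$ we write
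$$\delta(J):=E^{-1/2}-E'^{-1/2}.$$

\begin{thm}\label{main}
Let $V_\pm\colon\R^d\to[0,\infty]$ be measurable, and let $(a,b)$ be free of spectrum of $H(V_\pm)$.
\begin{enumerate}
\item[$(i)$] For every such interval $J$,
$$\limsup_{T\to\infty}\frac1T\int_0^T\rho_t(J)\dd t\ge\NN\,\delta(J).$$
\item[$(ii)$] Let $0<\kappa<\NN$ and $E\in(a,b)$. Then there are arbitrarily large $t$ such that
$$\rho_t([E,E'))>\kappa\big(E^{-1/2}-E'^{-1/2}\big)\qquad\text{for all }E'\in(E,b).$$
In particular, $E\in\sigma(D_t)$ for these $t$.
\end{enumerate}
\end{thm}

For the proof we construct a counting function per unit area, $\Xi_t(E)$. It grows with $t$ like $\nu(t)$, its increments in $E$ are given by $\rho_t$, and it inherits the speed limit. We must first separate the interface from the walls of the box, which also carry states in the gap. For $f\in C_c^\infty[0,\infty)$ put
\begin{align*}
|Q_L|\,\xi^L_t(f):={}&\int_{(0,\infty)\times Q_L}\big[n_f(W_t;z)-n_f(V_+;z)\big]\dd z\\
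&+\int_{(-\infty,0)\times Q_L}\big[n_f(W_t;z)-n_f(V_-;x+t,y)\big]\dd z+\int_{(0,t)\times Q_L}n_f(V_-;z)\dd z .
\end{align*}
By \eqref{loc}, the first two integrals are bounded by $C_f|Q_L|$, uniformly in $t$. In the notation of Section 2 we now take $Q=Q_L$ and $\ell=\sqrt L$.

\begin{lem}\label{walls}
There are distributions $\eta_L$, independent of $t$, such that as $L\to\infty$
\begin{align}
|Q|^{-1}\tr f(H(U_t))&=\xi_t^L(f)+\eta_L(f)+o(1),\label{wa}\\
|Q|^{-1}\tr\big[(1-\chi^2)g(H(U_t))\big]&=\eta_L(g)+o(1),\qquad|Q|^{-1}\tr g(H(U_t))=O(1),\label{wb}
\end{align}
for $f\in C_c^\infty[0,\infty)$ and $g\in C_c^\infty(a,b)$. The estimates are uniform for $t$, $f$ and $g$ in bounded sets.
\end{lem}

\begin{proof}
Define $\eta_L(f):=|Q|^{-1}\tr f(H(U_0))-\xi_0^L(f)$. We have $\tr f(H(U_t))=\int_{B_t}n_f(U_t)$. Split $B_t$ at $x=\ell/2$ and $x=-\ell/2-t$, and use \eqref{loc} in each part.

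We have $U_t=U_0$ for $x>0$ and $U_t(x,y)=U_0(x+t,y)$ for $x<-t$. So the two outer parts contribute the same as for $t=0$, up to $O(|Q|/\ell)$. In the middle part we may replace $U_t$ by $W_t$, with an error
$$O\big((\ell+t)(\ell^{-2}|Q|+L^{d-2})\big)=o(|Q|).$$
The integral of $n_f(W_t)$ over the middle part is
$$|Q|\,\xi_t^L(f)+\int_{(-\ell/2,0)\times Q}n_f(V_-)+\int_{(0,\ell/2)\times Q}n_f(V_+)+O(|Q|/\ell).$$
The two integrals here do not depend on $t$, and \eqref{wa} follows.

The same replacement and \eqref{decay} give $|Q|^{-1}\tr[\chi^2g(H(U_t))]=\xi_t^L(g)+o(1)$. Subtracting this from \eqref{wa} proves the first part of \eqref{wb}. For the second part, integrate over $B_t$ the bound
\begin{equation}\label{upper}
|n_g(U_t;z)|\le C_g\big(1+\dist(z,\partial B_t\cup\{x=0\})\big)^{-2},
\end{equation}
which follows from \eqref{loc} and $n_g(V_\pm)=0$.
\end{proof}

Let $\xi_t(f):=\Lim\xi_t^L(f)$. For $g\in C_c^\infty(a,b)$ we have $\xi_t(g)=\int g\dd\rho_t$. Fix a step $f_0$ and define
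$$\Xi_t(E):=\xi_t(f_0)+\int\big(1_{[0,E)}-f_0\big)\dd\rho_t,\qquad E\in(a,b).$$
Then $\Xi_t$ is non-decreasing and left-continuous. Since $f_0=P$ on the spectrum of $H(V_-)$,
\begin{equation}\label{Xi}
\Xi_t(E')-\Xi_t(E)=\rho_t([E,E')),\qquad|\Xi_t(E)-\nu(t)|\le C_E\quad\text{for all }t\ge0 .
\end{equation}

\begin{lem}\label{cone}
Let $J=[E,E')$ and $\delta=\delta(J)$. Then $\Xi_{t+\delta}(E)\le\Xi_t(E')$ for all $t\ge0$. Moreover, $\Xi_t(E)\le\liminf_{s\uparrow t}\Xi_s(E)$ for $t>0$, and $t\mapsto\Xi_t(E)$ is a Borel function.
\end{lem}

\begin{proof}
Apply Theorem \ref{box} on $[t,t+\delta]$ and divide by $|Q|$. By \eqref{wb}, the right side is
$$-\int_t^{t+\delta}\eta_L(g_r)\dd r+o(1)=\eta_L(f_{t+\delta})-\eta_L(f_t)+o(1).$$
By \eqref{wa} the wall terms cancel, and so $\xi_{t+\delta}(f_{t+\delta})\le\xi_t(f_t)$. Now let $\phi$ increase to the indicator function of $(E^{-1/2}-t-\delta,\infty)$. Then $f_{t+\delta}\uparrow1_{[0,E)}$ and $f_t\uparrow1_{[0,E')}$. Every step $f$ satisfies $\xi_r(f)=\xi_r(f_0)+\int(f-f_0)\dd\rho_r$, and the first claim follows.

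If $a<E_1<E$, the first claim and monotonicity give $\Xi_t(E_1)\le\Xi_s(E)$ for all $s<t$ close to $t$. Letting $E_1\uparrow E$ proves the second claim. By it, each set $\{t>0:\Xi_t(E)>c\}$ is a union of intervals of the form $(t-\eps,t]$, and hence a Borel set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cone} and \eqref{Xi},
\begin{equation}\label{incr}
\rho_t(J)\ge\Xi_{t+\delta}(E)-\Xi_t(E),\qquad\delta=\delta(J).
\end{equation}

(1) Integrating \eqref{incr}, and using that $\nu$ is non-decreasing, we find
$$\int_0^T\rho_t(J)\dd t\ge\int_T^{T+\delta}\Xi_t(E)\dd t-\int_0^\delta\Xi_t(E)\dd t\ge\delta\big(\nu(T)-\nu(\delta)-2C_E\big).$$
This proves $(i)$.

(2) Let $h(t):=\Xi_t(E)-\kappa t$ and $\delta_0:=E^{-1/2}-b^{-1/2}$, and take any $t_1\ge0$. On $[T,T+\delta_0]$ we have $h\ge\nu(T)-\kappa(T+\delta_0)-C_E$. As $\kappa<\NN$, there is $T>t_1$ such that $h>h(t_1)$ on $[T,T+\delta_0]$. Put
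$$t_*:=\sup\{t\in[t_1,T]:h(t)\le h(t_1)\}.$$
The semicontinuity in Lemma \ref{cone} gives $h(t_*)\le h(t_1)$. Hence $h(t_*+\delta)>h(t_*)$ for $0<\delta\le\delta_0$. By \eqref{incr}, this means $\rho_{t_*}([E,E'))>\kappa\,\delta([E,E'))$ for all $E'\in(E,b)$, which is $(ii)$.
\end{proof}

Now let $V$ be a $\Z^d$-periodic potential with spectral gap $(a,b)$, and let $N:=\int_{(0,1)^d}n_P(V)$. This is the number of bands below the gap; it is positive as soon as $H(V)$ has spectrum in $[0,a]$. For $V_\pm=V$ we have $\NN=N$, $W_{t+1}=W_t$ and $\rho_0=0$. We obtain the following sharpening of [HK1, Thm.~4.3 and Cor.~4.5].

\begin{cor}\label{per}
Let $V_+=V_-=V$ be $\Z^d$-periodic and $N>0$. Then $\int_0^1\rho_t(J)\dd t\ge N\delta(J)$ for all $J$. For every $E\in(a,b)$ and $\kappa<N$ there is $t\in(0,1)$ such that $\rho_t([E,E'))>\kappa(E^{-1/2}-E'^{-1/2})$ for all $E'\in(E,b)$.
\end{cor}

\begin{rem}
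In [HK1] the surface density of an open interval $I$, $\overline I\subset(a,b)$, is defined by counting the eigenvalues in $I$ of the Dirichlet restriction $D_t^{(L)}$ of $D_t$ to $(-L,L)^d$. This count also includes states on the boundary of the cube, and it dominates $\rho_t(I)$. Indeed, for smooth $0\le g\le1_I$ and fixed $R$, \eqref{loc} gives
$$\tr1_I(D_t^{(L)})\ge\int_{(-R,R)\times Q_L}n_g(W_t)-O(L^{d-2}).$$
Divide by $|Q_L|$, take $\Lim$, and let $R\to\infty$ and $g\uparrow1_I$. So our lower bounds apply to the quantity of [HK1] as well. In the other direction, the analogue of \eqref{upper} for the cube shows that the count is $O(L^{d-1})$.
\end{rem}

If the two media are incommensurate, no shift is needed. Let $M_\vartheta$ be the rotation of $\R^2$ by $\vartheta$. It is shown in [HK2] that the spectrum of a rotated grain boundary becomes dense in the gap as $\vartheta\to0$. Gontier [G2] proved that the gaps are filled when a periodic system is cut at an incommensurate angle. Theorem \ref{main} gives a density bound at a fixed angle.

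\begin{cor}
Let $d=2$, let $V_+=V\ge0$ be bounded and $\Z^2$-periodic with $N>0$, and let $V_-=V\circ M_{-\vartheta}$. If $1,\cos\vartheta,\sin\vartheta$ are rationally independent, then $\rho_0(J)\ge N\delta(J)$ for all $J$. In particular $(a,b)\subset\sigma(D_0)$.
\end{cor}

\begin{proof}
For $\omega\in\R^2/\Z^2$ let $W^\omega(z)$ equal $V(z)$ for $x\ge0$ and $V(M_{-\vartheta}z+\omega)$ for $x<0$. Given $g\in C_c^\infty(a,b)$, put $\Phi(\omega):=\int_{\R\times(0,1)}n_g(W^\omega)$. By \eqref{loc} and \eqref{decay}, $\Phi$ is a uniform limit of similar integrals for Dirichlet boxes. It is therefore continuous, by Lemma A.2. The integral of $n_g(W_t)$ over $\R\times(j,j+1)$ is $\Phi(M_{-\vartheta}(t,j))$. By Weyl's equidistribution theorem, $\int g\dd\rho_t=\int\Phi\dd\omega$, which does not depend on $t$. Since $n_P(V_-)=n_P(V)\circ M_{-\vartheta}$, we have $\NN=N$. Now apply Theorem \ref{main}$(i)$.
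\end{proof}

\section{Absolute continuity in the plane}

In this section $d=2$, and potentials are bounded but may have either sign. We allow a translation in any direction and an arbitrary periodic core.

\begin{thm}\label{ac}
Let $V\in L_\infty(\R^2,\R)$ be $\Z^2$-periodic, let $p\in\R^2$, and put $V^p:=V(\cdot+p)$. Let $W\in L_\infty(\R^2,\R)$ have period $1$ in $y$, with $W=V$ for $x>R$ and $W=V^p$ for $x<-R$. Then the spectrum of $-\Delta+W$ is purely absolutely continuous.
\end{thm}

The operator is the direct integral over $k\in(-\pi,\pi)$ of
$$S(k):=-\partial_x^2+(-i\partial_y+k)^2+W\qquad\text{in }L_2(\Sigma),\quad\Sigma:=\R\times(\R/\Z).$$
Following Thomas [T], we let $\operatorname{Im}k\to\infty$. As in [HR], the difficulty is that Floquet multipliers in the $x$-direction cross the unit circle on the way, and only finitely many of them can do so. We reduce the problem to two matrices and take a product over \emph{all} possible choices of the growing multipliers. No multiplier then has to be followed individually.

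Fix $\eps\in(0,\pi/2)$ and $r>0$. Let $k,E\in\C$ with $\eps<\operatorname{Re}k<\pi-\eps$ and $|E|<r$. Put $K:=r+\max\{\norm V_\infty,\norm W_\infty\}$, and choose $\sigma=\pi M$, $M\in\N$, with $\eps\sigma\ge2K$. We use the weighted spaces
$$X_\pm:=e^{\pm\sigma x}L_2(\Sigma),\qquad X:=X_++X_-=\cosh(\sigma x)L_2(\Sigma),$$
and their analogues $X^2_\pm$, $X^2$ built on $\mathcal H^2(\Sigma)$. For a function $U$ on $\Sigma$ with $\norm{U-E}_\infty\le K$, let
$$A_U:=-\partial_x^2+(-i\partial_y+k)^2+U-E,\qquad N_U:=\{u\in X^2:A_Uu=0\}.$$

\begin{lem}\label{carl}
$A_U\colon X^2_\pm\to X_\pm$ is bijective. Its inverse $R_U^\pm$ has norm at most $2/(\eps\max\{\sigma,|\operatorname{Im}k|\})$ as an operator in $X_\pm$. The space $N_U$ has dimension $2M$ and, locally, a basis that is holomorphic in $(k,E)$.
\end{lem}

\begin{proof}
For $U\equiv E$, the operator $e^{\mp\sigma x}A_Ue^{\pm\sigma x}$ has the symbol
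$$(2\pi n+k-i\xi\mp\sigma)(2\pi n+k+i\xi\pm\sigma),\qquad n\in\Z,\ \xi\in\R .$$
The real part of each factor has modulus at least $\eps$. Considering the sum and the difference of the factors, we see that one of them has modulus at least $\max\{\sigma,|\operatorname{Im}k|\}$. A Neumann series now gives the first two claims.

The operator $R_U:=R_U^+1_{x>0}+R_U^-1_{x<0}$ is a right inverse of $A_U\colon X^2\to X$. Hence $1-R_UA_U$ is a projection onto $N_U$. It is holomorphic in $(k,E)$ and norm-continuous in $U$. Along the segment from $U$ to the constant $E$ its rank does not change. For $U\equiv E$ the kernel is spanned by the $2M$ functions
\begin{equation}\label{free}
\phi_j=e^{\lambda_jx+2\pi in_jy},\qquad\lambda_j=\pm(2\pi n_j+k),\quad|2\pi n_j+\operatorname{Re}k|<\pi M .
\end{equation}
\end{proof}

Suppose that $U=U'$ for large positive $x$. For $u\in N_U$ we have $(U'-U)u\in X_-$, and we set
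$$J^+_{U',U}u:=u-R^-_{U'}(U'-U)u .$$
This is the unique $u'\in N_{U'}$ with $u-u'\in X^2_-$. So $J^+_{U',U}$ is an isomorphism, with inverse $J^+_{U,U'}$. If $U=U'$ for large negative $x$, we define $J^-_{U',U}$ in the same way, using $R^+_{U'}$. Let $\Theta v:=v(\cdot+p)$, and define on $N_V$
$$\MM v:=v(\cdot+(1,0)),\qquad\Gamma:=J^-_{W,V^p}\Theta,\qquad T:=J^+_{V,W}\Gamma .$$
Then $\Gamma\colon N_V\to N_W$ is an isomorphism. The maps $\MM$ and $T$ act in $N_V$ and depend holomorphically on $(k,E)$.

Let $\DD(k,E)$ be the discriminant of the characteristic polynomial of $\MM$. Where $\DD\ne0$, put
$$F(k,E):=\prod_I\det\big(P_ITP_I|_{\Ran P_I}\big).$$
Here $I$ runs through all subsets of the spectrum of $\MM$, and $P_I$ is the Riesz projection for $I$. The product does not depend on how the eigenvalues are labelled. Hence $F$ is single-valued and holomorphic on $\{\DD\ne0\}$.

\begin{lem}\label{disc}
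For each fixed $E$, all zeros of $\DD(\cdot,E)$ and of $F(\cdot,E)$ are isolated.
\end{lem}

\begin{proof}
Let $k=\pi/2+i\tau$ with $\tau\to\infty$. The norms in $X$ of the functions \eqref{free} do not depend on $\tau$. Their mutual scalar products tend to zero, by orthogonality in $y$ or by the Riemann--Lebesgue lemma. By Lemma \ref{carl},
$$u_j:=\phi_j-R_V(V-E)\phi_j=\phi_j+O(1/\tau)\quad\text{in }X .$$
So the $u_j$ form a basis of $N_V$ whose Gram matrix and its inverse remain bounded. Lemma \ref{carl} also gives $\|J^\pm u-u\|_X\le C\tau^{-1}\norm u_X$, and translations are bounded in $X$. In this basis, therefore,
$$\MM=\operatorname{diag}\big(e^{\lambda_j}\big)+O(1/\tau),\qquad T=\operatorname{diag}\big(e^{\lambda_jp_1+2\pi in_jp_2}\big)+O(1/\tau).$$
The real parts $\operatorname{Re}\lambda_j=\pm(2\pi n_j+\pi/2)$ are distinct and independent of $\tau$. Hence, for large $\tau$, the eigenvalues of $\MM$ are simple and each $P_I$ is a coordinate projection up to $O(1/\tau)$. Each factor of $F$ is then a product of diagonal entries of $T$ up to $O(1/\tau)$, so it is not zero.

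Thus $\DD(\cdot,E)$ has only isolated zeros in the strip $\eps<\operatorname{Re}k<\pi-\eps$. Their complement is connected, and $F(\cdot,E)$ does not vanish identically on it.
\end{proof}

\begin{lem}\label{lap}
If $k$ and $E_0$ are real, $\DD(k,E_0)\ne0$ and $F(k,E_0)\ne0$, then $S(k)$ is purely absolutely continuous in a neighborhood of $E_0$.
\end{lem}

\begin{proof}
Let $f\in L_2(\Sigma)$ have compact support. For $E$ near $E_0$ with $\operatorname{Im}E>0$, put $u:=(S(k)-E)^{-1}f$. Then $u=R_W^+f+\Gamma v$ for some $v\in N_V$. With $w:=(R^+_W-R^-_W)f\in N_W$ we also have $u=R_W^-f+\Gamma v+w$.

Functions in $X_+$ are square integrable over $\{x<0\}$, and functions in $X_-$ over $\{x>0\}$. It follows that $v$ is square integrable over $\{x<0\}$ and that $v':=Tv+J^+_{V,W}w$ is square integrable over $\{x>0\}$. So $\MM^{-n}v\to0$ and $\MM^nv'\to0$ in $L_{2,\mathrm{loc}}$, and hence in the finite-dimensional space $N_V$. If $I$ is the set of eigenvalues of $\MM$ of modulus greater than $1$, this gives $v=P_Iv$ and $P_Iv'=0$, that is,
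$$P_ITP_Iv=-P_IJ^+_{V,W}w .$$
Near $E_0$, the finitely many $P_I$ and the inverses of $P_ITP_I|_{\Ran P_I}$ are uniformly bounded. Hence $\norm v_X$ and $\ska uf$ stay bounded as $\operatorname{Im}E\downarrow0$. A spectral measure whose Borel transform is bounded above an interval is absolutely continuous there [RS, Sec.~XIII.6]. As such $f$ are dense, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ac}]
We conclude as in [FK]. Let $\mathcal Z$ be the set of real points $(k,E)$ at which $\DD$ or $F$ vanishes. By Lemma \ref{disc}, at each point of $\mathcal Z$ one of the countably many functions
$$\psi\in\{\operatorname{Re}\partial_k^m\DD,\ \operatorname{Im}\partial_k^m\DD,\ \operatorname{Re}\partial_k^mF,\ \operatorname{Im}\partial_k^mF:m\ge0\}$$
satisfies $\psi=0$ and $\partial_k\psi\ne0$. So $\mathcal Z$ is covered by countably many $C^1$-graphs $k=k(E)$.

Let $Z\subset(-r,r)$ be a Borel null set. Since $C^1$-functions map null sets to null sets, almost every $k\in(\eps,\pi-\eps)$ satisfies $(\{k\}\times Z)\cap\mathcal Z=\emptyset$. For these $k$, Lemma \ref{lap} gives $1_Z(S(k))=0$. Now $\eps$ is arbitrary, and complex conjugation transforms $S(k)$ into $S(-k)$. Hence $1_Z(-\Delta+W)=0$. Since $r$ is also arbitrary, the theorem is proved.
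\end{proof}

For $y$-periodic $W_t$, the number $\rho_t(Z)$ is the trace of $1_Z(D_t)$ over one period strip. Combining Theorem \ref{ac} with Corollary \ref{per} and Lebesgue's differentiation theorem, we arrive at the following result.

\begin{cor}
Let $V_+=V_-=V\ge0$ be bounded and $\Z^2$-periodic, with $N$ bands below the gap $(a,b)$. Then every $\rho_t$ has a density $\varrho_t$, and
$$\int_0^1\varrho_t(E)\dd t\ge\frac N{2E^{3/2}}\qquad\text{for a.e. }E\in(a,b).$$
\end{cor}

\begin{rem}
The proof of Theorem \ref{ac} uses $d=2$ in Lemma \ref{carl}. It also uses that the two sides have the same Floquet multipliers. We do not know whether the theorem holds for $d\ge3$ or for two unrelated periodic potentials.
\end{rem}

\section{Muffin tin potentials}

Potentials taking only the values $0$ and $\infty$ show how far the results can be improved.

\medskip\noindent
{\bf (1) The constant.} Let $M\ge1$ and let $\theta$ be irrational. Take $V_+\equiv\infty$. Let $V_-$ vanish on the boxes
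$$\big(j+\theta\gamma_1,\ j+\theta\gamma_1+\tfrac12\big)\times\big((M+1)\gamma+(0,M)^{d-1}\big),\qquad j\in\Z,\ \gamma\in\Z^{d-1},$$
and let it be infinite elsewhere. With $\mu:=(d-1)\pi^2/M^2$, the two lowest Dirichlet eigenvalues of a box are $a=4\pi^2+\mu$ and $b=a+3\pi^2/M^2$. So $(a,b)$ is a gap, and $\NN=(M+1)^{1-d}$.

In each row $\gamma$, the interface cuts at most one box. If the remaining length is $s\in(0,\frac12)$, only the lowest eigenvalue $\pi^2/s^2+\mu$ can lie in the gap. For every $t$, equidistribution shows that the proportion of rows with $s$ in a given subinterval of $(0,\frac12)$ is the length of that subinterval. Hence, for all $t$ and all $J=[E,E')$,
$$\rho_t(J)=\pi\NN\big((E-\mu)^{-1/2}-(E'-\mu)^{-1/2}\big)\le\pi\Big(1+\frac\mu{4\pi^2}\Big)^{3/2}\NN\,\delta(J).$$
Now let $M\to\infty$. In every dimension, both parts of Theorem \ref{main} become false if $\NN$ is replaced by $c\NN$ with a constant $c>\pi$. The example also shows that the linear dependence on the length of $J$ is optimal in this class of potentials.

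\medskip\noindent
{\bf (2) The hypothesis $\NN>0$.} Keep only the row $\gamma=0$, and use the resulting potential for both $V_+$ and $V_-$. Then $a$ is an eigenvalue of infinite multiplicity, with eigenfunctions arbitrarily far to the right. But $1_{(a,b)}(D_t)$ has finite rank, so $\rho_t=0$ for all $t$. Without periodicity in $y$, essential spectrum below the gap is therefore not enough to produce a positive surface density.

\medskip\noindent
{\bf (3) Flat bands.} The periodic muffin tins of [HK1, Sec.~5] produce eigenvalues of infinite multiplicity in the gaps. So Theorem \ref{ac}, unlike Theorem \ref{main}, does not extend to infinite walls. For walls of any finite height it shows that no such eigenvalue exists, whether the translation is in the $x$- or in the $y$-direction.

\section{Appendix: local traces}

We use the monotone convergence theorem for forms [S]: if closed non-negative forms increase, their resolvents converge strongly to the resolvent of the limit form, extended by zero. In particular, $f(H(\min\{U,n\}))\to f(H(U))$ strongly for continuous $f$ vanishing at infinity. Put $\norm f_*:=\sup_{\lambda\ge0}(1+\lambda)^{2d}|f(\lambda)|$.

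\begin{lemAone}
For every potential $U$ and every Borel function $f$ with $\norm f_*<\infty$ there is a function $n_f(U;\cdot)$ such that $|n_f|\le C_d\norm f_*$ and
$$\tr\big[\psi f(H(U))\psi\big]=\int\psi^2\,n_f(U;z)\dd z$$
for all bounded real $\psi$ of compact support. It is linear and monotone in $f$. For $f\in C_c^\infty[0,\infty)$ the estimate \eqref{loc} holds for a.e.\ $z$. The constant $C_f$ is independent of the potentials and is uniform for $f$ in bounded subsets of $C_c^\infty[0,\infty)$.
\end{lemAone}

\begin{proof}
Write $H=H(U)$. By the Trotter formula and monotone convergence, $(1+H)^{-d}$ has a kernel $K(z,z')\ge0$ dominated by that of $(1-\Delta)^{-d}$. So $K_z:=K(z,\cdot)$ satisfies $\norm{K_z}^2\le C_d$. The function
$$n_f(U;z):=\ska{(1+H)^{2d}f(H)K_z}{K_z}$$
has the stated properties, apart from \eqref{loc}.

For \eqref{loc} we use finite propagation speed, as in [CGT]. Write $f(p^2)=\int\hat f(s)\cos(sp)\dd s$ with an even Schwartz function $\hat f$. For $r\ge1$, split $f=f^1+f^2$ according to
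$$\hat f(s)=\hat f(s)\chi_0(s/r)+\hat f(s)\big(1-\chi_0(s/r)\big),$$
where $\chi_0\in C_c^\infty(-1,1)$ is even and equals $1$ near $0$. Integration by parts gives $\|f^2\|_*\le C_fr^{-2}$.

Suppose that $U=U'$ within distance $r$ of a ball $B$. If both potentials are bounded, the wave equation shows that $\cos(s\sqrt{H(U)})1_B=\cos(s\sqrt{H(U')})1_B$ for $|s|<r$. Hence $f^1(H(U))1_B=f^1(H(U'))1_B$. By truncation this holds for all potentials. So $n_{f^1}(U)=n_{f^1}(U')$ on $B$, and $|n_f(U)-n_f(U')|\le C_fr^{-2}$ there. Using countably many balls, and the bound on $n_f$ for distances of order one, we obtain \eqref{loc}.
\end{proof}

\begin{lemAtwo}
Let $U_n$ and $U$ be infinite outside a bounded box $B$. Suppose that on $B$ either $U_n=\min\{U,n\}$, or the $U_n$ are uniformly bounded and converge to $U$ in measure. Then $f(H(U_n))\to f(H(U))$ in trace norm for all $f\in C_c[0,\infty)$.
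\end{lemAtwo}

\begin{proof}
The resolvents $R_n:=(H(U_n)+1)^{-1}$ converge strongly to $(H(U)+1)^{-1}$, by monotone convergence or by the resolvent identity. Let $R$ be the corresponding resolvent of the Dirichlet Laplacian of $B$. It is compact, and $0\le R_n\le R$. Hence $R_n=R^{1/2}K_nR^{1/2}$ with $0\le K_n\le1$, and the $K_n$ converge weakly. So the $R_n$, and with them the $f(H(U_n))$, converge in norm. By min-max, the ranks of the $f(H(U_n))$ are bounded.
\end{proof}

\begin{thebibliography}{HKSV}
\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.
\bibitem[D]{D} A. Drouot, \emph{The bulk-edge correspondence for continuous dislocated systems}, arXiv:1810.10603.
\bibitem[F]{F} N. Filonov, \emph{Absolute continuity of the spectrum of two-dimensional Schr\"odinger operator with partially periodic coefficients}, St. Petersburg Math. J. 29 (2018), 383--398.
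\bibitem[FK]{FK} N. Filonov and F. Klopp, \emph{Absolute continuity of the spectrum of a Schr\"odinger operator with a potential which is periodic in some directions and decays in others}, Doc. Math. 9 (2004), 107--121.
\bibitem[GGV]{GGV} C. G\'omez Araya, D. Gontier and H. Van Den Bosch, \emph{Edge states for tight-binding operators with soft walls}, arXiv:2403.02462.
\bibitem[G1]{G1} D. Gontier, \emph{Edge states for second order elliptic operators in a channel}, arXiv:2102.00275.
\bibitem[G2]{G2} D. Gontier, \emph{Spectral properties of periodic systems cut at an angle}, C. R. Math. Acad. Sci. Paris 359 (2021), 949--958.
\bibitem[HK1]{HK1} R. Hempel and M. Kohlmann, \emph{A variational approach to dislocation problems for periodic Schr\"odinger operators}, arXiv:1009.3581.
\bibitem[HK2]{HK2} R. Hempel and M. Kohlmann, \emph{Spectral properties of grain boundaries at small angles of rotation}, arXiv:1009.4039.
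\bibitem[HKSV]{HKSV} R. Hempel, M. Kohlmann, M. Stautz and J. Voigt, \emph{Bound states for nano-tubes with a dislocation}, arXiv:1412.6420.
\bibitem[HR]{HR} V. Hoang and M. Radosz, \emph{Absence of bound states for waveguides in 2D periodic structures}, arXiv:1111.4578.
\bibitem[K]{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.
\bibitem[Ke]{Ke} J. Kellendonk, \emph{Gap labelling and the pressure on the boundary}, Comm. Math. Phys. 258 (2005), 751--768.
\bibitem[Ko]{Ko} E. Korotyaev, \emph{Lattice dislocations in a 1-dimensional model}, Comm. Math. Phys. 213 (2000), 471--489.
\bibitem[RS]{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.
\bibitem[S]{S} B. Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. 28 (1978), 377--385.
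\bibitem[T]{T} L. E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. 33 (1973), 335--343.
\end{thebibliography}
\end{document}
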